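\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[left=2.75cm, right=2.75cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Q}[theorem]{Question}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Line}[1]{\overline{#1}}
\newcommand{\mb}{\mathbb}
\newcommand{\im}{\mathfrak{i}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\newcommand{\eps}{\varepsilon}

\title{Uninscribable order types with three interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An order type is \textit{inscribable} if it has a realization whose extreme points lie on a circle. Dobbins and Lee found infinitely many minimally uninscribable order types, and proved that every simple order type with at most 2 interior points is inscribable. We show that for each $k\ge 3$ there are $2^{\Theta(n)}$ minimally uninscribable simple order types with exactly $k$ interior points and at most $n$ extreme points. We then show that no bound on the degree of a curve can replace the circle: there are simple order types with 3 interior points and $n$ extreme points whose extreme points cannot be placed on any algebraic curve of degree less than $c\sqrt n$. This is optimal up to the constant $c$. The same construction gives a non-realizable simple abstract order type with 3 interior points.
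\end{abstract}

\section{Introduction}

Two finite subsets of the plane have the same \df{order type} if some bijection between them preserves the orientation (positive, negative or zero) of every ordered triple. Each such set is a \df{realization} of its order type. The order type is \df{simple} if no three points are collinear. The vertices of the convex hull are the \df{extreme} points, and the remaining points are \df{interior}. An order type is \df{inscribable} if in some realization the extreme points lie on a circle.

For polytopes, inscribability goes back to a question of Steiner \cite{steiner} and the counterexamples of Steinitz \cite{steinitz}. For order types it was introduced by Dobbins and Lee \cite{DL}. They proved that simple order types with at most 2 interior points are inscribable, and used Pascal's theorem to give an uninscribable one with 3 interior points.

Following \cite{DL}, we call an uninscribable configuration $P$ \df{minimally uninscribable} if each proper subset $P'\subset P$ has a realization in the unit disk in which those points of $P'$ that are extreme in $P$ lie on the unit circle. The main theorem of \cite{DL} states that there are infinitely many minimally uninscribable order types. The $n$-th member of the family given there has $n$ interior points, and Dobbins and Lee asked whether the list becomes finite when there are exactly 3 interior points. It does not.

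\begin{theorem}\label{thm_minimal}
For each fixed $k\ge3$, the number of minimally uninscribable simple order types with exactly $k$ interior points and at most $n$ extreme points is $2^{\Theta(n)}$.
\end{theorem}

The range of $k$ is best possible, since there are no such order types for $k\le 2$.

One may hope to get around these obstructions by allowing other curves. Define the \df{degree} of an order type to be the least $d$ such that, in some realization, a nonzero real polynomial of degree $d$ vanishes at all extreme points. Let $d_k$ be the supremum of the degrees of simple order types with at most $k$ interior points. Motivated by a suggestion of Goaoc, Dobbins and Lee asked whether $d_k$ is finite for every $k$, and whether a single curve works for each $k$. They showed that $d_2=2$ and $d_3\ge3$, and we know of no better lower bound. Any $n$ points lie on a curve of degree at most $\sqrt{2n}$, by counting coefficients. We show that with 3 interior points this trivial bound already has the right order.

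\begin{theorem}\label{thm_degree}
There is an absolute constant $c>0$ such that for all $k,n\ge3$, the largest degree of a simple order type with $k$ interior points and $n$ extreme points lies between $c\sqrt n$ and $\sqrt{2n}$. In particular, $d_k=\infty$ for all $k\ge3$.
\end{theorem}

The curves here may be singular or reducible, and may depend on the order type.

A \df{simple abstract order type} is a uniform acyclic chirotope of rank 3 \cite{om}. Those with at most 2 interior points are realizable \cite{DL}, while Ringel's non-realizable example \cite{ringel} has 4 interior points. The remaining case was also posed as a question in \cite{DL}.

\begin{theorem}\label{thm_abstract}
There is a non-realizable simple abstract order type with exactly 3 interior points.
\end{theorem}

The idea of composing the projections of a circle through its interior points is taken from \cite{DL}. For Theorems \ref{thm_degree} and \ref{thm_abstract} we apply it to an arbitrary convex curve. Using only 3 interior points, we force every realization to contain a very accurate ruler, and we use the ruler to force one short arc of the convex hull to follow many different lines. Encoding arithmetic by incidences and then replacing the incidences by inequalities is familiar from the work of Mn\"ev \cite{mnev} and of Goodman, Pollack and Sturmfels \cite{GPS}. Here convexity has to do the work of the auxiliary interior points that such constructions would need.

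\medskip

Section \ref{sec_minimal} contains the proof of Theorem \ref{thm_minimal}. Section \ref{sec_degree}, which is independent of it, contains the proofs of Theorems \ref{thm_degree} and \ref{thm_abstract}. Section \ref{sec_concluding} lists some questions that remain.

We write $\Line{AB}$ for the line through $A$ and $B$, and $[A,B]$ for the segment. Products of maps are compositions, applied from right to left.

\section{Minimally uninscribable order types}\label{sec_minimal}

In Subsection \ref{sub_pascal} we prove an inequality for projections of the circle. In Subsection \ref{sub_family} we construct order types that violate it only along one long cycle.

\subsection{A signed form of Pascal's theorem}\label{sub_pascal}

For a point $A$ of the open unit disk in $\mb C$ and $\theta\in\mb R$, let $s_A(\theta)\in(\theta,\theta+2\pi)$ be such that the chord from $e^{\im\theta}$ to $e^{\im s_A(\theta)}$ contains $A$. The map $s_A$ is increasing, commutes with adding $2\pi$, and satisfies $s_A^{-1}=s_A-2\pi$. For $\theta<\theta'<\theta+2\pi$,
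\begin{equation}\label{eq_left}
\theta'<s_A(\theta)\iff A\text{ is to the left of the chord directed from }e^{\im\theta}\text{ to }e^{\im\theta'}.
\end{equation}

\begin{lemma}\label{lem_pascal}
If $(A,B,C)$ is positively oriented, then $s_Cs_Bs_A(\theta)<s_As_Bs_C(\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $g=s_Cs_Bs_A$. Since $s_As_Bs_C=g^{-1}+6\pi$, we must show that $g^2(\theta)<\theta+6\pi$.

Suppose that $g^2(\theta)=\theta+6\pi$. Then $g(\theta)-\theta\notin2\pi\mb Z$, so the map of the circle induced by $g$ exchanges two distinct points. Projection through $A$ is the M\"obius transformation with matrix $M_A=\left(\begin{smallmatrix}1&-A\\ \bar A&-1\end{smallmatrix}\right)$, and a M\"obius transformation that exchanges two points has trace zero. But the trace of $M_CM_BM_A$ is $2\im\operatorname{Im}(A\bar B+B\bar C+C\bar A)$, which vanishes only when $A,B,C$ are collinear.

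So equality never holds. The set of positively oriented triples in the disk is connected, so it suffices to test one triple and one $\theta$. Take the midpoints of the successive sides of an inscribed equilateral triangle, starting counterclockwise from $e^{\im\theta}$. Then $g^2(\theta)=\theta+4\pi$.
\end{proof}

\subsection{An exponential family}\label{sub_family}

Fix $k\ge3$ and $t\ge1$, and put $h=2t+k+1$. Let $w$ be any word consisting of $t$ letters $1$ and $t$ letters $k-1$. Let $y$ be the word $2\,3\cdots(k-2)$, which is empty if $k=3$. The words
\[
u=1^{t+2}\;y\;(k-1)^{t+2},\qquad v=(k-1)^2\;y\;w\;1^2
\]
have length $h$ and are rearrangements of each other, and $u$ is sorted. Reading the letter $i$ as the unit vector $e_i\in\mb Z^{k-1}$, we obtain lattice paths $u_0,\dots,u_h$ and $v_0,\dots,v_h$ with $u_0=v_0=0$ and $u_h=v_h$. We have
\begin{equation}\label{eq_apart}
\|u_j-v_l\|_1\ge2\qquad\text{for }0<j,l<h.
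\end{equation}
Indeed, the first and last coordinates of $u_j$ are $(a,0)$ with $a\ge1$, or $(t+2,b)$ with $b\le t+1$. Those of $v_l$ are $(0,1)$, or $(t+1,t+2)$, or $(a,b)$ with $a\le t$ and $b\ge2$.

Choose $\alpha_1<\dots<\alpha_{k-1}$ in $(1,1+1/h)$, linearly independent over $\mb Q$, and put $\alpha_k=0$ and $e_k=0$. For $z\in\mb Z^{k-1}$ let $\alpha(z)=\sum_{i<k}\alpha_iz_i$, and define
\[
p(z)=(-\tanh\alpha(z),\ \sech\alpha(z)),\qquad q(z)=-p(z),\qquad A_i=(\tanh(\alpha_i/2),\,0).
\]
The points $p(z)$ are on the upper unit semicircle and the points $q(z)$ are on the lower one. The chord $[p(z),q(z')]$ meets the horizontal axis at $\tanh(\alpha(z'-z)/2)$, so it contains $A_i$ if and only if $z'-z=e_i$.

Consider the configuration formed by $A_1,\dots,A_k$ and the points of the two sequences
\begin{gather*}
p(u_0),\ q(u_1),\ p(u_1),\ q(u_2),\ \dots,\ p(u_{h-1}),\ q(u_h),\\
p(v_0),\ q(v_1),\ p(v_1),\ q(v_2),\ \dots,\ p(v_{h-1}),\ q(v_h).
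\end{gather*}
It has $4h-2=8t+4k+2$ points on the circle. The $A_i$ are interior, since they lie strictly between the points where $[p(u_{h-1}),q(u_1)]$ and $[p(u_0),q(u_h)]$ cross the axis.

Call a directed chord from one term of either sequence to the next a \df{link}. The links form a single cycle. Each link contains one $A_i$, and each $A_i$ is on some link. By \eqref{eq_apart}, the only collinear triples are the triples among the $A_i$ and the triples formed by the ends of a link and its point $A_i$.

Let $\omega_w$ be obtained by keeping all nonzero orientations and resolving the others as follows.
\begin{enumerate}[(i)]
\item The triples among the $A_i$ are oriented as after an arbitrarily small generic vertical perturbation that fixes $A_k$ and makes the slope of $\Line{A_kA_i}$ decrease with $i$. Thus $(A_i,A_k,A_j)$ is positive for $i<j<k$.
\item Each link of the first sequence has its point $A_i$ on the left, and each link of the second has it on the right.
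\end{enumerate}

\begin{lemma}\label{lem_family}
$\omega_w$ is a simple order type, and it is minimally uninscribable.
\end{lemma}

\begin{proof}
To realize $\omega_w$, first perturb the $A_i$ as in (i). For each link choose two lines close to it through its point $A_i$, one for each end. Then move each extreme point to the intersection of the two lines chosen for it. The relative rotation of the two lines of a link determines its sign in (ii), and these choices are independent for different links.

Suppose that $\omega_w$ has a realization with its extreme points on the unit circle. Represent these by angles in an interval of length less than $2\pi$, with the points $p(z)$ before the points $q(z)$. Let $\theta$ and $\theta'$ be the angles of $p(u_0)$ and $q(u_h)$. Put $f_i=s_{A_k}^{-1}s_{A_i}$, and for a word $i_1\cdots i_h$ put $f_{i_1\cdots i_h}=f_{i_h}\cdots f_{i_1}$. Applying \eqref{eq_left} along the two sequences gives
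\[
f_v(\theta)<s_{A_k}^{-1}(\theta')<f_u(\theta).
\]
On the other hand, (i) and Lemma \ref{lem_pascal} give $f_jf_i<f_if_j$ for $i<j<k$. Sorting $v$ by adjacent transpositions therefore gives $f_u\le f_v$, a contradiction.

Now delete any one point. The links whose three points all survive form disjoint paths. Perturb the $A_i$ as in (i) and walk along each path. Place each point on the circle, very near the projection of its predecessor through the relevant $A_i$, on the side required by (ii). If the perturbations are small, then all other orientations are unchanged. This realizes the remaining points in the disk, with all former extreme points on the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_minimal}]
Along each semicircle, the points are ordered first by the index $j$ of $u_j$ or $v_j$, and for equal $j$ the point of $u_j$ comes first. So the cyclic order of the labels does not depend on $w$. The point $A_{k-1}$ is to the left of the link from $p(v_{j-1})$ to $q(v_j)$ if the $j$-th letter of $v$ is $1$, and to the right if it is $k-1$. Hence $w$ can be recovered from $\omega_w$ once we know which point is $p(u_0)$ and how the interior points are labelled. This gives at least $\binom{2t}{t}/\big((8t+4k+2)\,k!\big)$ distinct order types, which proves the lower bound.

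For the upper bound, a simple order type with $k$ interior and $n$ extreme points is determined by three pieces of data. These are the order type of the interior points, the hull edges crossed by each line through two interior points, and, for each interior point, the way in which the $n$ rays to the extreme points interleave with the $n$ opposite rays. There are $O(n^{k^2}4^{kn})$ possibilities.
\end{proof}

\section{Order types of large degree}\label{sec_degree}

Most of this section is devoted to the following statement.

\begin{prop}\label{prop_degree}
For every $d\ge1$ there is a simple order type with 3 interior points, $O(d^2)$ extreme points, and degree greater than $d$.
\end{prop}

This implies Theorem \ref{thm_degree}. Indeed, we can add interior points, and add extreme points while keeping the old ones extreme, and neither operation lowers the degree. The upper bound holds because $\binom{d+2}{2}>n$ for $d=\lfloor\sqrt{2n}\rfloor$.

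We construct the order type in Subsections \ref{sub_frames} and \ref{sub_construction}, study its realizations in Subsections \ref{sub_normal} and \ref{sub_ruler}, and finish the proof in Subsection \ref{sub_curves}. Theorem \ref{thm_abstract} is proved in Subsection \ref{sub_abstract}. All implied constants in this section are absolute.

\subsection{Frames and probes}\label{sub_frames}

A \df{frame} is a simple closed polygonal curve $\Gamma$, directed counterclockwise, together with three non-collinear points $A_1,A_2,A_3$ that lie strictly to the left of the line of every edge. Indices of the $A_i$ are taken modulo 3. A realization of a simple order type with 3 interior points has a convex frame, namely the boundary of its convex hull.

For $x\in\Gamma$, let $\theta_i(x)\in\mb R/2\pi\mb Z$ be the direction of $x-A_i$. Each $\theta_i$ is a homeomorphism. Let $\sigma_i:\Gamma\to\Gamma$ be projection through $A_i$, so that $\theta_i(\sigma_ix)=\theta_i(x)+\pi$. Let $a_i$ and $b_i$ be the points of $\Gamma$ beyond $A_i$ on $\Line{A_{i-1}A_i}$ and on $\Line{A_{i+1}A_i}$, respectively. We call these six points the \df{axis points}. The two axis points next to $a_i$ are $b_i$ and $b_{i+1}$.

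The map $H_i=\sigma_i\sigma_{i-1}$ fixes $a_i$ and $b_{i-1}$ and moves every other point towards $a_i$. More precisely, measure $\theta_i$ from $a_i$. If $0<\theta_i(x)<\pi$, then the exterior angle theorem gives
\begin{equation}\label{eq_exterior}
0<\theta_i(H_ix)<\theta_i(x)-\angle A_{i-1}xA_i,
\end{equation}
and the symmetric statement holds for negative angles.

The \df{transition} $i\to j$ is the change of coordinates $\theta_j\theta_i^{-1}$. At a point $x$ of an edge with outer unit normal $\nu$, its derivative is
\begin{equation}\label{eq_derivative}
\frac{d\theta_j}{d\theta_i}=\frac{|x-A_i|^2}{|x-A_j|^2}\cdot\frac{\langle x-A_j,\nu\rangle}{\langle x-A_i,\nu\rangle}.
\end{equation}
The second factor is constant along each edge. As $\nu$ turns counterclockwise at a vertex $x$, the logarithm of this factor changes at the rate
\begin{equation}\label{eq_turn}
\frac{\det(x-A_i,\,x-A_j)}{\langle x-A_i,\nu\rangle\langle x-A_j,\nu\rangle}.
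\end{equation}
We say that the transition is \df{positive} at $x$ if $(x,A_i,A_j)$ is positively oriented, that is, if this rate is positive.

A \df{probe} consists of a starting point $z\in\Gamma$ and a word $w$ in $\sigma_1,\sigma_2,\sigma_3$, and its \df{value} is $w(z)$. Its \df{initial parts} are the probes obtained by stopping early. The inverse of a word is the reversed word. The next lemma lets us record the order of finitely many probes in an order type.

\begin{lemma}\label{lem_probes}
Let $\Pi$ be a finite set of probes in a frame $\Gamma$. Assume that $\Pi$ is closed under initial parts and that the axis points are among its starting points. Then there is a simple abstract order type $\omega$ with interior points $A_1,A_2,A_3$ and at most $2|\Pi|$ extreme points, which is realizable if $\Gamma$ is convex, and which has the following property. In the frame of any realization of $\omega$, one can choose corresponding starting points, with axis points corresponding to axis points, so that
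\begin{enumerate}[(a)]
\item any three probes with distinct values in $\Gamma$ have distinct values in the same cyclic order;
\item if two probes have distinct values in $\Gamma$, then both arcs between their new values contain an extreme point.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a short closed arc of $\Gamma$ around the value of each probe, in order of increasing word length. We require that $\sigma_i$ maps the arc of $(z,w)$ into the interior of the arc of $(z,\sigma_iw)$, and that probes with distinct values have disjoint arcs. Choose the endpoints generically and let $S$ be the set of all of them. Orient each triple in $S$ by its cyclic order on $\Gamma$, and orient each triple containing some $A_i$ by its position in the plane. This defines $\omega$.

The arcs around the axis points ensure that consecutive points of $S$ differ by less than $\pi$ in every $\theta_i$. So the points of $S$ are extreme and the $A_i$ are interior. If $\Gamma$ is convex, then a small perturbation of $S$ into strictly convex position realizes $\omega$.

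In general, a nowhere zero alternating sign map on triples is an acyclic chirotope if its restriction to every five elements is one \cite[Section 3.6]{om}. Five elements that include all the $A_i$ are realized by their given positions. So it suffices to realize $S\cup\{A_{i-1},A_i\}$; compare the case of 2 interior points in \cite{DL}. The line $\Line{A_{i-1}A_i}$ cuts $\Gamma$ into two open arcs. On one of them, $H_i$ is a homeomorphism that moves every point towards $a_i$. It is therefore conjugate, preserving orientation, to the corresponding map for a circle with two interior points. Extend the conjugacy to the other arc so that it intertwines the projections through $A_i$. It then intertwines those through $A_{i-1}$ as well, so the image of $S$ on the circle gives the required realization.

Finally, $\omega$ determines the cyclic order of $S\cup\sigma_i(S)$ for each $i$, and the position of the axis points among $S$. Thus the inclusions and the disjointness of the arcs persist in every realization. Choose each starting point in the interior of its arc, taking the axis point when required. Then the value of each probe is in the interior of its arc, which gives (a) and (b).
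\end{proof}

\subsection{The construction}\label{sub_construction}

Let $A_1A_2A_3$ be a negatively oriented equilateral triangle. In barycentric coordinates with respect to $(A_i,A_{i+1},A_{i+2})$, define
\begin{gather*}
z_i^1=(5,0,-4),\qquad z_i^2=\tfrac18(-35,15,28),\qquad z_i^3=(7,-3,-3),\\
z_i^4=\tfrac18(-35,28,15),\qquad z_i^5=(5,-4,0).
\end{gather*}
A direct check shows that these are the vertices of a convex 15-gon, in the cyclic order $\dots,z_i^1,z_i^3,z_i^5,z_{i+1}^2,z_{i+1}^4,z_{i+2}^1,\dots$. Through each vertex draw a line that meets the 15-gon only there, respecting the symmetries of the triangle. These lines bound a convex frame with $a_i=z_i^1$ and $b_i=z_i^5$. The word
\[
\Phi_i=\sigma_{i+1}\sigma_{i+2}\sigma_{i+1}\sigma_{i+2}\sigma_{i+1}
\]
carries $a_i$ successively to $z_i^2,z_i^3,z_i^4,z_i^5$ and $a_{i+1}$.

Near $a_i$ we always use the coordinate $\theta_i$, measured from $a_i$. Up to additive constants, $H_i$ is then composed of the transitions $i\to i-1$ and $i-1\to i$, and $\Phi_i$ is composed of the five transitions
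\[
i\to i+1,\qquad i+1\to i+2,\qquad i+2\to i+1,\qquad i+1\to i+2,\qquad i+2\to i+1.
\]
These take place near $z_i^1,\dots,z_i^5$, respectively. The signs of the barycentric coordinates show that \emph{all five are positive there}. This is the key property of the 15-gon.

By \eqref{eq_derivative}, the transition $i\to i-1$ at $a_i$ and the transition $i-1\to i$ at $b_{i-1}$ both have derivative $4/5$. Hence
\[
H_i'(a_i)=r:=16/25.
\]
The reflection exchanging $A_{i+1}$ and $A_{i+2}$ turns $(\sigma_{i+2}\sigma_{i+1})^2$ into its inverse. So this word has derivative 1 from the coordinate $\theta_{i+2}$ at $a_i$ to the coordinate $\theta_{i+1}$ at $b_i$, and thus $\Phi_i'(a_i)=4/5$.

Now rotate the line at $z_i^3$. By \eqref{eq_derivative}, this multiplies $\Phi_i'(a_i)$ by the ratio of the distances of $A_{i+1}$ and $A_{i+2}$ from the line. Between the two edges of the 15-gon at $z_i^3$, this ratio takes every value in $(13/15,15/13)$. So $\Phi_i'(a_i)$ can be any number in $(52/75,12/13)$. This interval contains $[14\mu/15,16\mu/15]$, where $\mu=r^{1/3}=0.861\ldots$.

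Let $\rho>0$ be small, and for $i=1,2,3$ use the magnified coordinate $t=\mu^{1-i}\theta_i/\rho$ near $a_i$. Define the words
\[
F_1=\Phi_1,\qquad F_2=\Phi_2,\qquad F_3=H_1^{-1}\Phi_3 .
\]
If we rotate the line at $z_i^3$ and then translate it by a multiple of $\rho$, then as $\rho\to0$ the map $F_i$ converges locally uniformly to an affine function of $t$. We may prescribe its slope anywhere in $[14/15,16/15]$, and its constant term arbitrarily.

Let $m\ge1$ be an integer, $N=45m^2$, and $n_j=N+45mj$ for $0\le j\le m$. Let $\psi_\pm$ be the continuous piecewise linear function with $\psi_\pm(t)=t$ for $t\le N$ and with slope $1\pm j/(15m)$ on $[n_{j-1},n_j]$, the last slope continuing beyond $n_m=2N$. Fix $\psi\in\{\psi_+,\psi_-\}$. Note that $\psi$ maps the multiples of $15m$ in $[0,2N]$ to integers in $[0,3N]$.

We use one line at each of $z_1^3$ and $z_2^3$. At $z_3^3$ we use one line for each affine piece of $\psi$, and join these lines into a chain. In this way we obtain frames $\Gamma_\rho$ in which, as $\rho\to0$,
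\[
H_i(t)\to rt,\qquad F_1(t)\to t-\tfrac{25}9,\qquad F_2(t)\to t+\tfrac{25}9,\qquad F_3(t)\to\psi(t).
\]
By \eqref{eq_turn}, the chain turns left where the slope of $\psi$ increases. So $\Gamma_\rho$ is convex if $\psi=\psi_+$. Define three more words:
\[
T=F_1^{-1}H_2F_1H_1^{-1},\qquad W=F_3F_2F_1,\qquad W_0=H_1^{-4}F_3H_3^4F_2F_1.
\]
Their limits are $t+1$, $\psi(t)$ and $r^{-4}\psi(r^4t)$. The last is the identity for $t\le5N$, since $5r^4<1$.

Let $L=C_0N$, where the integer $C_0$ is a large absolute constant. Let $y_i$ be the point where the ray from $A_i$ through the midpoint of $[A_{i+1},A_{i+2}]$ meets $\Gamma_\rho$. Let $\Pi$ consist of the following probes and their initial parts:
\begin{itemize}
\item the axis points, and $\sigma_{i+1}(y_i)$ and $\sigma_{i+2}(y_i)$;
\item $\Phi_iH_i^L(b_i)$ and $\Phi_iH_i^L(b_{i+1})$;
\item $x_n=T^n(a_1)$ and $x_n^\pm=T^nH_1^LT^{\pm1}(a_1)$, for $|n|\le5N$;
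\item the images of these $x_n$ under $H_1$, $T$, $W$ and $W_0$.
\end{itemize}
Then $|\Pi|=O(N)$. The limiting coordinates of $x_n$ and $x_n^\pm$ are $n$ and $n\pm r^L$. Let $U_i$ be the arc between $H_i^L(b_i)$ and $H_i^L(b_{i+1})$ that contains $a_i$. It is short when $L$ is large, by \eqref{eq_exterior}, but it does not shrink as $\rho\to0$. We can therefore fix $\rho$ so small that the following hold in $\Gamma_\rho$.
\begin{enumerate}[(1)]
\item The point $y_i$ has barycentric signs $(-,+,+)$ with respect to $(A_i,A_{i+1},A_{i+2})$, and both $\sigma_{i+1}(y_i)$ and $\sigma_{i+2}(y_i)$ have signs $(+,-,-)$.
\item The five transitions of $\Phi_i$ are positive on the successive images of $U_i$.
\item The probes in the last two items, and the intermediate points reached after each factor $H_i^{\pm1}$ or $\Phi_i^{\pm1}$, lie in the appropriate arcs $U_i$ and satisfy every strict inequality that their limiting coordinates satisfy.
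\end{enumerate}
For (1), note that $y_i$ lies between $z_i^2$ and $z_i^4$, and that $\sigma_{i+1}$ and $\sigma_{i+2}$ send these two points to $a_i$, $b_i$, or near $z_i^3$.

Let $\omega(\psi)$ be given by Lemma \ref{lem_probes}. It has $O(m^2)$ extreme points, and $\omega(\psi_+)$ is realizable. Conditions (1)--(3) concern only the cyclic order of probes, so they hold in every realization of $\omega(\psi)$. From now on we fix such a realization, and all the symbols above refer to its frame $\Gamma$.

\subsection{Normalizing a realization}\label{sub_normal}

The next lemma rests on the compactness principle of Benz\'ecri \cite{benzecri}, which we derive from John's theorem.

\begin{lemma}\label{lem_normal}
There is an absolute constant $c_0>0$ such that, after a projective transformation preserving the order type, $\Gamma$ lies in the unit disk, each $A_i$ has distance at least $c_0$ from $\Gamma$, and the triangle $A_1A_2A_3$ has area at least $c_0$.
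\end{lemma}

\begin{proof}
Let $\Omega$ be the convex hull. Place it at height 1 in $\mb R^3$, and let $K$ be the cone over it. For $P,P'$ in the interior of $K$, put
\[
\dist(P,P')=\log\frac{\min\{s:sP-P'\in K\}}{\max\{s:P'-sP\in K\}}.
\]
This is the logarithm of a cross ratio, and it defines Hilbert's metric on the interior of $\Omega$. This metric is projectively invariant and additive along segments \cite{hilbert}.

By (1) we have $y_i=M-\zeta A_i$, where $M=\beta A_{i+1}+\gamma A_{i+2}$ and $\beta,\gamma,\zeta>0$. The point $\sigma_{i+1}(y_i)$ is a positive multiple of $sA_{i+1}-y_i$ for some $s$, and $s<\beta$ by (1). Hence $\beta A_{i+1}-y_i=\zeta A_i-\gamma A_{i+2}$ is in $K$. Likewise $\zeta A_i-\beta A_{i+1}\in K$, and so $2\zeta A_i-M\in K$. Since also $M-\zeta A_i\in K$, we get $\dist(A_i,M)\le\log2$. As $M$ represents a point of $[A_{i+1},A_{i+2}]$,
\[
\dist(A_{i+1},A_{i+2})\ge\dist(A_{i+1},A_i)+\dist(A_i,A_{i+2})-2\log2.
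\]
Summing over $i$ shows that the triangle has Hilbert perimeter at most $6\log2$.

Put $A_1$ at the origin. By John's theorem \cite{john}, some orientation preserving affine image of the polar body of $\Omega$ lies between the disks of radii 1 and 2 about the origin. Dually, a projective map that fixes $A_1$ and preserves the order type puts $\Omega$ between the disks of radii $1/2$ and $1$. The bound on the Hilbert distances gives $A_i\in\frac{63}{64}\Omega$, so each $A_i$ has distance at least $1/128$ from $\Gamma$.

The word $\Phi_3\Phi_2\Phi_1$ has limit $r\psi(t)$, so by (3) it maps the arc $[x_{-1},x_1]$ into itself. It therefore has a fixed point. Since the word has 15 letters, we obtain a closed polygon with 15 edges and with vertices on $\Gamma$, each edge containing some $A_i$.

Suppose that the area of $A_1A_2A_3$ could be arbitrarily small. By Blaschke's selection theorem we could pass to a limit. We would get a convex body, a line $\ell$, and a closed polygon with 15 edges and with vertices on the boundary, each edge containing a point of $\ell$ that is interior to the body. Its vertices would alternate either between the two sides of $\ell$ or between the two boundary points on $\ell$. Both are impossible, since 15 is odd.
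\end{proof}

Projective transformations preserve the degree of a curve, so we assume from now on that the realization is normalized in this way. By \eqref{eq_derivative}, all transitions are then bi-Lipschitz with an absolute constant.

Call an increasing, continuous, piecewise smooth function $f$ on an interval \df{$\eps$-convex} if $\log f'(y)-\log f'(x)\ge-\eps$ whenever $x<y$. Call it \df{$\eps$-linear} if $|\log f'(y)-\log f'(x)|\le\eps$ for all $x,y$. In both cases the errors add under composition.

\begin{lemma}\label{lem_local}
There is an absolute constant $\lambda<1$ with the following properties.
\begin{enumerate}[(a)]
\item $|\theta_i(H_ix)|\le\lambda|\theta_i(x)|$ on the arc between $b_i$ and $b_{i+1}$ that contains $a_i$. In particular, $U_i$ has length $O(\lambda^L)$.
\item $H_i$ and $H_i^{-1}$ are $O(\lambda^L)$-linear on $U_i$.
\item The five transitions of $\Phi_i$ are $O(\lambda^L)$-convex on the successive images of $U_i$.
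\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_normal}, the distances of $b_i$ and $b_{i+1}$ from $\Line{A_{i-1}A_i}$ are bounded below. So $|\theta_i|$ is bounded away from $\pi$ on the arc in (a). By the law of sines, $\angle A_{i-1}xA_i$ is at least a positive constant times $|\sin\theta_i(x)|$. Now (a) follows from \eqref{eq_exterior}.

All arcs involved in (b) and (c) have length $O(\lambda^L)$, so the logarithm of the first factor in \eqref{eq_derivative} varies by $O(\lambda^L)$ on them. In (c) the second factor is nondecreasing, by condition (2) and \eqref{eq_turn}. In (b) each arc contains $a_i$ or $b_{i-1}$, so it stays within $O(\lambda^L)$ of $\Line{A_{i-1}A_i}$. Hence the rate \eqref{eq_turn} is $O(\lambda^L)$, while $\nu$ turns by at most $2\pi$ in total.
\end{proof}

\subsection{A ruler}\label{sub_ruler}

Call a quantity \df{negligible} if its absolute value is at most $e^{O(N)}\lambda^L$, and write $\approx$ for equality up to a negligible quantity. The constants hidden here do not depend on $C_0$. So, by the choice of $C_0$, all negligible quantities below are smaller than $e^{-CN}$ for any absolute constant $C$ that we need. We say \df{almost convex} and \df{almost linear} when $\eps$ is negligible. We use two immediate facts.
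\begin{itemize}
\item[(A)] If $f$ is $\eps$-convex on $[p_1,p_4]$ and $p_1<p_2<p_3<p_4$, then on $[p_2,p_3]$ the derivative $f'$ is at least $e^{-\eps}$ times its mean over $[p_1,p_2]$, and at most $e^{\eps}$ times its mean over $[p_3,p_4]$.
\item[(B)] If a composition of boundedly many almost convex maps is almost linear, then each factor is almost linear on the corresponding interval.
\end{itemize}

Let $\eta=\theta_1(x_1)$, which is positive and $O(\lambda^L)$. We identify points of $U_1$ with real numbers by the coordinate $\theta_1/\eta$, so that $x_0=0$ and $x_1=1$. By condition (3) and Lemma \ref{lem_local}, both $W$ and $W_0$ are almost convex on $[x_{-5N},x_{5N}]$.

\begin{lemma}\label{lem_ruler}
We have $x_n\approx n$ for $0\le n\le3N$, and $W(x_n)\approx\psi(n)$ for every multiple $n$ of $15m$ in $[0,2N]$.
\end{lemma}

\begin{proof}
The map $T$ is bi-Lipschitz with an absolute constant. Hence $x_{n+1}-x_n\ge e^{-O(N)}$. Moreover $|x_0^\pm|=O(\lambda^L)$ by Lemma \ref{lem_local}(a), so $x_n^-\approx x_n\approx x_n^+$. A probe near $a_1$ whose limiting coordinate is an integer $n$ with $|n|\le5N$ lies between $x_n^-$ and $x_n^+$, by (3). Therefore
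\begin{equation}\label{eq_marks}
W_0(x_n)\approx x_n,\qquad H_1(x_{25})\approx x_{16},\qquad H_1(x_{50})\approx x_{32},
\end{equation}
and $W(x_n)\approx x_{\psi(n)}$ for the values of $n$ in the second assertion. It remains to prove the first assertion.

By \eqref{eq_marks} and (A), the map $W_0$ is almost linear on $I=[x_{-5N+1},x_{5N-1}]$. By (B), so is $F_1$. Both $H_1^{-1}$ and $T$ map $[x_0,x_{3N}]$ into $I$, by (3) and since $3N/r<5N-1$. Thus all four factors of $T=F_1^{-1}H_2F_1H_1^{-1}$ are almost linear on the relevant intervals, and $T$ is almost linear on $[x_0,x_{3N}]$.

Let $q$ be a value of $T'$ on this interval. It lies between two positive absolute constants. Since $T(x_n)=x_{n+1}$, we have $x_{n+1}-x_n\approx q^n$ for $0\le n\le3N$. The map $H_1$ is almost linear and fixes $0$, so \eqref{eq_marks} gives
\[
1+q^{25}\approx\frac{x_{50}}{x_{25}}\approx\frac{x_{32}}{x_{16}}\approx1+q^{16}.
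\]
Hence $q\approx1$, and $x_n\approx n$.
\end{proof}

\subsection{Excluding curves of low degree}\label{sub_curves}

A curve of degree $D$ cannot contain $D+1$ points on each of $D+1$ distinct lines. We need a stable form of this fact.

\begin{lemma}\label{lem_interpolation}
Let $D\ge1$ and $R\ge2$. Take $D+1$ lines $Y=\alpha_jX+\beta_j$ with $|\alpha_j|,|\beta_j|\le R$, whose slopes differ pairwise by at least $1/R$. On each line take $D+1$ points whose $X$-coordinates lie in $[-R,R]$ and differ pairwise by at least $1/R$. If a nonzero polynomial $g$ of degree at most $D$ has a zero within distance $\delta$ of each of these points, then $\delta\ge(DR)^{-O(D)}$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$ and that the largest coefficient of $g$ has absolute value 1. Call a number \emph{small} if its absolute value is at most $(DR)^{O(D)}\delta$. The values of $g$ at the given points are small. By Lagrange interpolation, each polynomial $g(X,\alpha_jX+\beta_j)$ has small coefficients.

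Let $X=3R^2+i$ with $i\in\{0,\dots,D\}$. The heights of the lines at $X$ differ pairwise by at least $R$ and are at most $(DR)^{O(1)}$ in absolute value, and $g$ is small at these $D+1$ points. So $g(X,\cdot)$ has small coefficients. Interpolating once more, in $X$, shows that all coefficients of $g$ are small. Thus $1\le(DR)^{O(D)}\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_degree}]
Take $m=30d+16$ and $\psi=\psi_+$. Then $\omega(\psi)$ is a simple order type with $O(d^2)$ extreme points. Suppose that in some realization, which we normalize, the extreme points lie on a curve of degree at most $d$.

For $1\le j\le m$ let $J_j=[x_{n_{j-1}+15m},\,x_{n_{j-1}+30m}]$. By Lemma \ref{lem_ruler} and (A), applied to the points $x_{n_{j-1}+15ml}$ for $l=0,1,2,3$, we have $W'\approx1+j/(15m)$ on $J_j$.

The map $W$ is composed of 15 almost convex transitions $\tau_1,\dots,\tau_{15}$ and the almost linear map $H_1^{-1}$. By (B), each $\tau_h$ is almost linear on the image of $J_j$. Let $s_{h,j}$ be a value of $\log\tau_h'$ there. These numbers are bounded, they are nondecreasing in $j$ up to negligible errors, and
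\[
\sum_{h=1}^{15}(s_{h,j+1}-s_{h,j})\approx\log\frac{15m+j+1}{15m+j}\ge\frac1{16m}\qquad(1\le j<m).
\]
So for each $j<m$ some $h$ satisfies $s_{h,j+1}-s_{h,j}\ge1/(250m)$. Since $m-1=15(2d+1)$, a single $h$ does so for $2d+1$ values of $j$. For these $j$, the numbers $s_{h,j}$ differ pairwise by at least $1/(300m)$.

Say that $\tau_h$ is the transition $i\to l$, and that it takes place on the arc $\Lambda=w([x_0,x_{2N}])$, where $w$ is an initial part of $W$. On $\Lambda$ use the coordinates
\[
X=\frac{\tan\big(\theta_i-\theta_i(wx_0)\big)}{\eta},\qquad Y=\frac{\tan\big(\theta_l-\theta_l(wx_0)\big)}{\eta}.
\]
Both are $O(N)$. Since $\eta$ is negligible, omitting the tangents changes them by negligible amounts. Hence, in these coordinates, $w(J_j)$ lies within a negligible distance of a line $Y=e^{s_{h,j}}X+\beta_j$ with $\beta_j=O(N)$.

By Lemma \ref{lem_probes}(b), there is an extreme point between $w(x_n)$ and $w(x_{n+1})$ for each $n$. Take one from every second gap. Since $x_n\approx n$ and $w$ is bi-Lipschitz, this gives at least $2d+1$ extreme points in $w(J_j)$ whose $X$-coordinates differ pairwise by at least a positive absolute constant.

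The point with coordinates $(X,Y)$ is the intersection of a line through $A_i$ whose coefficients are affine in $X$ and a line through $A_l$ whose coefficients are affine in $Y$. So its homogeneous coordinates are polynomials of degree at most 2 in $(X,Y)$. Substituting them into the homogeneous equation of the curve gives a polynomial $g$ of degree at most $2d$ that vanishes at the extreme points on $\Lambda$. It is nonzero, because these intersection points cover an open subset of the plane.

Now apply Lemma \ref{lem_interpolation} with $D=2d$, $R=O(N)$ and a negligible $\delta$. It gives $\delta\ge e^{-O(d\log(d+1))}\ge e^{-O(N)}$, which is a contradiction when $C_0$ is large enough.
\end{proof}

\subsection{A non-realizable abstract order type}\label{sub_abstract}

\begin{proof}[Proof of Theorem \ref{thm_abstract}]
Take $m=1$ and $\psi=\psi_-$. By Lemma \ref{lem_probes}, $\omega(\psi)$ is a simple abstract order type with 3 interior points. Suppose that it has a realization. The frame of the realization is convex even though $\Gamma_\rho$ is not, and Subsections \ref{sub_normal} and \ref{sub_ruler} apply to it. By Lemma \ref{lem_ruler}, the mean of $W'$ is $\approx1$ over $[x_0,x_N]$ and $\approx14/15$ over $[x_N,x_{2N}]$. This contradicts the almost convexity of $W$.
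\end{proof}

\section{Concluding remarks}\label{sec_concluding}

\subsection{The constant in the degree bound}
Theorem \ref{thm_degree} determines the order of growth but not the leading constant. Our proof loses a constant factor because most of the extreme points are used to build the ruler.

\begin{Q}
Is the largest degree of a simple order type with 3 interior points and $n$ extreme points asymptotic to $\sqrt{2n}$?
\end{Q}

\subsection{Order types with few extreme points}
Dobbins and Lee also showed that simple order types with at most 5 extreme points are inscribable. The families in this paper, like theirs, have an unbounded number of extreme points.

\begin{Q}
Are there infinitely many minimally uninscribable simple order types with exactly 6 extreme points?
\end{Q}

\subsection{Small non-realizable examples}
The example for Theorem \ref{thm_abstract} is large, and its size depends on a constant that we obtained by compactness.

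\begin{Q}
What is the least number of points in a non-realizable simple abstract order type with 3 interior points?
\end{Q}

\end{document}
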